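# When does an osculating line lie on a submanifold? A proof by the Cayley–Hamilton theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^n$ be a complex submanifold of an affine or projective space. Landsberg proved that a line osculating to order $n+1$ at a general point of $X$ lies on $X$. We prove this with one application of the chain rule and the Cayley–Hamilton theorem. The same computation handles $k$-planes osculating to order $n-k+2$, and an example shows that these orders are optimal in every codimension. We also correct the statement on $(n-1)$-planes osculating to order two in Landsberg's preprint.

&nbsp;

Why should finitely many derivatives decide whether a manifold is ruled? For surfaces, the theorem of Monge, Cayley and Salmon says that three derivatives are enough (see [K]). In dimension $n$, Ran [R] showed that lines osculating to order $n+1$ sweep out a set of dimension at most $n+1$. Landsberg [L1, Theorem 3] showed that at a general point they lie on the manifold. This note gives a short proof of Landsberg's theorem, in which the number $n+1$ comes from the degree of a characteristic polynomial.

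I know of three earlier proofs.

- Landsberg's proof, extended in [L2], uses moving frames. It rests on the structure equations for the higher variations of the second fundamental form from [L3], and on a splitting of the indices according to the ranks of a sequence of auxiliary maps.
- Uljarević [U], working over $\mathbb R$ and allowing polynomial curves, estimates the volume swept out by the lines and shows that it vanishes.
- Patel, Riedl, Smith and Tseng [PRST] recover Landsberg's results on hypersurfaces by deformation theory and logarithmic tangent sheaves.

The cones of osculating lines had been studied earlier by Jennings [J].

The closest of these to the present proof is Landsberg's. The plan of differentiating the osculation conditions and inducting on the order is his, and equation (3) below is a counterpart in affine coordinates of equation (1) of [L1]. The simplification is to notice that in these coordinates each step is multiplication by one and the same $n\times n$ matrix, the Jacobian of the field of directions. The Cayley–Hamilton theorem then closes the induction. No frames, structure equations, rank distinctions or estimates are needed, and nothing from the papers above is used in the proofs.

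## §1. Statements of results

Let $X^n$ be a connected complex submanifold of an open subset of $\mathbb C^{n+a}$ or $\mathbb P^{n+a}$, for instance the smooth locus of a variety.

A line through $x\in X$ *osculates to order $m$ at $x$* if the local equations of $X$, restricted to the line, vanish at $x$ to order at least $m+1$. A linear space $L\ni x$ osculates to order $m$ at $x$ if all of its lines through $x$ do.

We write $L\subset X$ if a neighborhood of $x$ in $L$ lies in $X$. When $X$ is the smooth locus of a variety, the whole of $L$ then lies on that variety. A point is *general* if it is outside a certain nowhere dense analytic subset of $X$, which does not depend on $L$.

**Theorem 1** (Landsberg [L1, Theorem 3]). *If a line $L$ osculates to order $n+1$ at a general point of $X^n$, then $L\subset X$.*

A small change in the last step of the proof gives the version for linear spaces, which is also due to Landsberg [L2, Corollary]. The case $k=n-2$ is [L1, Theorem 5].

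**Theorem 2.** *Let $1\le k\le n$. If a $k$-plane $L$ osculates to order $n-k+2$ at a general point of $X^n$, then $L\subset X$.*

Raising the codimension does not improve either theorem.

**Proposition 3.** *For all $1\le k\le n$ and $a\ge1$ there is an $X^n\subset\mathbb C^{n+a}$, contained in no hyperplane, such that at every point some $k$-plane osculates to order $n-k+1$ but not to order $n-k+2$.*

Theorem 4 of the preprint [L1] asserts that an $(n-1)$-plane osculating to order two at a general point lies on $X$, provided that $a\ge2$ and $X$ is contained in no hyperplane. The case $k=n-1$ of Proposition 3 contradicts this. The following is a correct form.

**Theorem 4.** *Let $n\ge 2$, and suppose that the generic rank of the Gauss map of $X^n$ is not two. If an $(n-1)$-plane $L$ osculates to order two at a general point, then $L\subset X$.*

## §2. Proofs

In suitable affine coordinates, $X$ is locally the graph of a holomorphic map $f$ from an open subset of $\mathbb C^n$ to $\mathbb C^a$. We identify points of $X$ and their tangent vectors with their projections to $\mathbb C^n$. Expand

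$$f(x+tv)=\sum_{j\ge0}P_j(x,v)\,t^j .$$

The tangent line at $x$ with direction $v$ osculates to order $m$ exactly when $P_j(x,v)=0$ for $2\le j\le m$. It lies on $X$ exactly when $P_j(x,v)=0$ for all $j\geq 2$.

Since $P_j$ is homogeneous of degree $j$ in $v$, and $\partial_v[f(x+tv)]=t\,\partial_x[f(x+tv)]$, we have

$$(\partial_vP_j)\,v=jP_j, \tag{1}$$

$$\partial_xP_j=\partial_vP_{j+1}. \tag{2}$$

**Reduction to families.** The word "general" serves only to let us assume that $L$ belongs to a holomorphic family, with one osculating space at each point of an open subset of $X$. This step is standard, and we give the details for completeness.

The pairs $(x,L)$, with $L$ a $k$-plane osculating to order $m\geq1$ at $x$, form an analytic subset $Z$ of the Grassmann bundle of $TX$. The projection $\pi:Z\to X$ is proper. Remmert's theorem [Re] says that a proper holomorphic map sends an irreducible analytic set onto an analytic set, whose dimension is the maximal rank of the map on the smooth locus. Call $x$ general if it avoids the images of those components of $Z$ on which this rank is less than $n$. By properness these images are locally finite in number, so their union is analytic and nowhere dense.

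On every other component, $\pi$ is a submersion at a dense set of smooth points, and has a local holomorphic section through each of them. So a pair $(x,L)\in Z$ with $x$ general is a limit of pairs that belong to holomorphic families. The equations $P_j=0$ pass to the limit. It therefore suffices to prove Theorems 1, 2 and 4 for families.

**Proof of Theorem 1.** Let $v(x)$ be a holomorphic field of directions for the lines, and put

$$A=\frac{\partial v}{\partial x},\qquad \alpha_j=(\partial_vP_j)(x,v(x)).$$

These are matrices of sizes $n\times n$ and $a\times n$. If $P_j(x,v(x))\equiv0$, then differentiating in $x$ and using (2) gives

$$\alpha_{j+1}=-\alpha_jA. \tag{3}$$

Suppose that $P_j(x,v(x))\equiv0$ for $2\le j\le m$, where $m\ge n+1$. By (3),

$$\alpha_{i+2}=\alpha_2(-A)^i\qquad(0\le i\le m-1).$$

By the Cayley–Hamilton theorem, at each point $(-A)^{m-1}$ is a linear combination of $I,-A,\dots,(-A)^{n-1}$. So $\alpha_{m+1}$ is a linear combination of $\alpha_2,\dots,\alpha_{n+1}$. These annihilate $v$ by (1), hence so does $\alpha_{m+1}$. By (1) again, $P_{m+1}(x,v(x))\equiv0$.

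By induction, $P_j(x,v(x))\equiv 0$ for all $j\ge2$, and the lines lie on $X$. ∎

**Proof of Theorem 2.** Treating one component of $f$ at a time, we may take $f$ to be scalar. Let $W_x\subset\mathbb C^n$ be the space of directions of the $k$-plane at $x$. Suppose that $P_j(x,\cdot)$ vanishes on $W_x$ for all $x$ and $2\le j\le m$, where $m\ge n-k+2$.

Let $v$ be any local holomorphic section of $W$, and define $A$ and $\alpha_j$ as above. For $2\le j\le m$, equation (3) holds. Moreover $\alpha_j$ annihilates $W_x$, because it is the differential, at a point of $W_x$, of a function vanishing on $W_x$.

The annihilator of $W_x$ has dimension $n-k<m-1$. So at each point some $\alpha_r$ with $2\le r\le m$ lies in the span of $\alpha_2,\dots,\alpha_{r-1}$ (the zero space if $r=2$). Multiplying on the right by $(-A)^{m+1-r}$ shows that $\alpha_{m+1}$ lies in the span of $\alpha_2,\dots,\alpha_m$. Thus $P_{m+1}(x,v(x))=0$ by (1).

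Every vector of $W_x$ is the value of a local section, so $P_{m+1}(x,\cdot)$ vanishes on $W_x$. The theorem follows by induction. ∎

**Proof of Proposition 3.** First let $k=1$. In the algebra $R=\mathbb C[z]/(z^{n+a+1})$, consider

$$X=\{\exp(s_1z+\dots+s_nz^n): s\in\mathbb C^n\}\ \subset\ 1+zR\cong\mathbb C^{n+a}.$$

The map $\log:1+zR\to zR$ is a polynomial isomorphism. So $X$ is a submanifold, whose equations are the coefficients of $z^{n+1},\dots,z^{n+a}$ in $\log p$. It lies in no hyperplane, since it contains the curve $s\mapsto\exp(sz)$, whose coordinates are $s^j/j!$ for $1\le j\le n+a$.

For $p\in X$, consider the line $t\mapsto p(1+tz)$. Along it the equations of $X$ become $(-1)^{j-1}t^j/j$ for $n+1\le j\le n+a$. Hence it osculates to order $n$ and no further.

For general $k$, take the product of the example of dimension $n-k+1$, and of its lines, with $\mathbb C^{k-1}$. ∎

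**Remark.** For $n=a=2$ the example is the graph of

$$(x,y)\mapsto\Big(xy-\frac{x^3}{3},\ \frac{y^2}{2}-\frac{x^4}{12}\Big),$$

and the lines have direction $(1,x)$. In the parameters $s_1,s_2$, the coordinate functions of this surface solve the heat equation. Non-ruled surfaces satisfying a parabolic equation are well known; see [DM, §5].

**Proof of Theorem 4.** Write $W_x=\ker\lambda_x$, with $\lambda$ a holomorphic one-form without zeros. By the proof of Theorem 2, it is enough to show that $P_3(x,\cdot)$ vanishes on $W_x$. By continuity, we need only do so at points where the Gauss map $x\mapsto df_x$ does not have rank two.

Let $g$ be a constant linear combination of the components of $f$. Its Hessian vanishes on $W\times W$, so $D^2g(v,\cdot)=c_g(v)\lambda$ for $v\in W$, where $c_g\in W^*$ depends linearly on $g$. For sections $u,v$ of $W$, put

$$b(u,v)=\lambda(\partial_uv)=-(\partial_u\lambda)(v).$$

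This is a bilinear form on each $W_x$, independent of $g$. Differentiating $D^2g(v,w)=0$ in the direction $u$ gives

$$D^3g(u,v,w)=-c_g(w)\,b(u,v)-c_g(v)\,b(u,w)\qquad(u,v,w\in W_x). \tag{4}$$

In particular $D^3g(v,v,v)=-2c_g(v)\,b(v,v)$. There are three cases, according to the dimension of the space of forms $c_g$ at $x$.

*Dimension zero.* Then $D^3g(v,v,v)=0$ for all $g$ and all $v\in W_x$, as required.

*Dimension at least two.* If $c_g(v)=0$, comparing (4) for the triples $(w,v,v)$ and $(v,v,w)$ gives $c_g(w)\,b(v,v)=0$ for all $w\in W_x$. So the quadratic form $b(v,v)$ vanishes on $\ker c_g$ whenever $c_g\ne0$. There are infinitely many such hyperplanes, so this quadratic form is zero. Again $D^3g(v,v,v)=0$.

*Dimension one.* Choose $g$ with $c_g\neq0$. No vector outside $W_x$ lies in the kernel of $D^2g$. So the common kernel of the Hessians is $\ker c_g\subset W_x$, which has dimension $n-2$. The Gauss map then has rank two at $x$, which we have excluded. ∎

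**Remark.** The proof of Theorem 1 extends to a real $C^\infty$ submanifold with a smooth field of lines osculating to order $n+1$. The induction is unchanged and gives $\alpha_2A^iv=0$ for all $i\ge0$. Hence $\alpha_2(I+tA)^{-1}v=0$ for small $t$, since this inverse is a polynomial in $A$.

Analyticity is replaced by the following step, a form of the flow argument in [U]. For fixed $y$ and small $t$, let $x=x(t)$ solve $x+tv(x)=y$, so that $\dot x=-(I+tA)^{-1}v$. As $\alpha_2=D^2f(v,\cdot)$,

$$\frac{d}{dt}\big[f(x)+t\,df_x(v(x))\big]=df_x\big((I+tA)\dot x+v\big)+t\,\alpha_2\dot x=0 .$$

At $t=0$ the bracket equals $f(y)$. Thus $f(x)+t\,df_x(v(x))=f(x+tv(x))$ for small $t$, and a segment of each line lies on $X$.
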